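\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Trel}{T_{\mathrm{rel}}^{\mathrm{GD}}}
\newcommand{\Tpin}[1]{T_{\mathrm{rel}}^{(#1)}}

\title{Relaxation Time Comparison via Random Pinning:\\ A Short Proof of a Theorem of Chen and Feng}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Feng proved that, for an $M$-coupling independent spin system of large maximum degree $\Delta$, the relaxation time of the Glauber dynamics is at most $2^{O(M/\eta)}$ times the worst relaxation time of a pinned system of maximum degree at most $\eta\Delta$. We give a short proof that needs no Lov\'asz local lemma, no graph partition and no local-to-global theorem. We pin a sparse random set of vertices, also pin every vertex whose degree is still too high, and repeat. Chebyshev's inequality is the only tail bound required. The proof improves the theorem in two ways:
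\begin{itemize}
\item the factor $2^{O(M/\eta)}$ becomes $2\eta^{-6M}$, for every $\eta\in(0,1]$;
\item the degree threshold, previously of order $\frac{M^2}{\eta^2}\log\frac{M}{\eta}$, becomes $64M^2/\eta$.
\end{itemize}
We also derive in full the $O(n)$ relaxation time for list colorings of triangle-free graphs.
\end{abstract}

\section{Introduction}

A \emph{spin system} on an $n$-vertex graph $G=(V,E)$ is given by a vector $b_v\in\mathbb{R}_{\ge0}^q$ for each vertex and a symmetric matrix $A_e\in\mathbb{R}_{\ge0}^{q\times q}$ for each edge. Its \emph{Gibbs distribution} on $[q]^V$ is
\begin{equation}\label{eq:gibbs}
\mu(\sigma)\propto\prod_{v\in V}b_v(\sigma_v)\prod_{e=\{u,v\}\in E}A_e(\sigma_u,\sigma_v).
\end{equation}
One step of the \emph{Glauber dynamics} chooses a uniformly random vertex and redraws its spin from $\mu$, conditioned on all other spins. If $\lambda_2$ is the second largest eigenvalue of this chain on the support $\Omega(\mu)$, its \emph{relaxation time} is $\Trel(\mu)=1/(1-\lambda_2)$.

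Spectral independence \cite{ALO20}, together with the local-to-global theorem of Alev and Lau \cite{AL20}, gives polynomial bounds on the relaxation time. Chen, Liu and Vigoda \cite{CLV21} obtained the optimal order $O(n)$ for systems with bounded degrees and bounded marginals. For unbounded degrees, Jain, Pham and Vuong \cite{JPV22} reached $n^{1+o(1)}$ for colorings of triangle-free graphs, and Chen, Feng, Yin and Zhang \cite{CFYZ21} reached $O(n)$ for anti-ferromagnetic $2$-spin systems in the uniqueness regime.

Chen and Feng \cite{CF25} then found a reduction that works for any number of spins. Their main comparison theorem \cite[Theorem 9]{CF25} says that, under \emph{coupling independence}, it suffices to bound the relaxation time on induced subgraphs whose maximum degree is a small fraction of that of $G$. They use the Lov\'asz local lemma to partition $V$ so that every neighborhood is spread over the parts. They then treat each part as one variable and analyze a hierarchy of down-up walks by the local-to-global method. To our knowledge, this is the only existing proof. It suggests the following question.

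\begin{center}\itshape
Can the degree be reduced without controlling all neighborhoods at once?
\end{center}

We show that it can, by combining two facts about an $M$-coupling independent system.
\begin{itemize}
\item \textbf{Random pinning.} Suppose a random set contains each vertex with probability at most $\frac1{2M}$. Then pinning it costs a factor of at most $2$ in the comparison, however its elements are correlated (Lemma~\ref{lem:pin}).
\item \textbf{Degree reduction.} When the degree is large, there is such a random set whose removal \emph{always} lowers the maximum degree by a factor $1-\frac1{8M}$ (Lemma~\ref{lem:thin}).
\end{itemize}

The first fact comes from known arguments. Its coupling is that of \cite[Lemma 33]{CF25}, where the random set is one part of a partition. Chen, Chen and Zhang \cite[inequality (3.2)]{CCZ26} stated the underlying variance bound for arbitrary random sets, in their work on Holant measures. The second fact adapts the alteration construction of small dominating sets \cite[Theorem 1.2.2]{AS16}, and repeating it in small steps is in the spirit of R\"odl's nibble \cite{Rod85}. Our contribution is the observation that the exceptional vertices can be pinned along with the sampled ones, which reduces the theorem to a one-line recurrence. We prove both facts from scratch.

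\paragraph{Organization of the paper}
Section~\ref{sec:apps} states the application to colorings. Section~\ref{sec:results} states the comparison theorem and explains the idea. Sections~\ref{sec:prelim} and~\ref{sec:proof} contain its entire proof. Section~\ref{sec:color} and Appendix~\ref{app:bd} serve only the application. The sampling algorithm, the mixing time comparison and the bipartite hardcore results of \cite{CF25} are separate theorems, which we do not revisit.

\subsection{Applications}\label{sec:apps}

Given lists $L_v\subseteq[q]$, let $\mu$ be uniform on the proper colorings of $G$ in which each $v$ gets a color from $L_v$. Let $\alpha^\star\approx1.763$ be the positive root of $\alpha=e^{1/\alpha}$.

\begin{theorem}[Coloring: Relaxation Time]\label{thm:color}
Let $\delta>0$. Suppose $G$ is triangle-free with maximum degree $\Delta\ge3$, and $|L_v|\ge(\alpha^\star+\delta)\Delta$ for every $v$. Then $\Trel(\mu)=O_\delta(n)$. If moreover $\Delta\ge128(1+3/\delta)^2$, then $\Trel(\mu)\le384\cdot2^{18/\delta}\,n$.
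\end{theorem}

The first assertion is \cite[Theorem 1]{CF25}, which followed the polynomial bounds of \cite{CGSV21,FGYZ21}. For large degrees the constant in \cite{CF25} is $2^{O(1/\delta^2)}$. Recent work on $q$-colorings needs fewer colors when $\Delta$ is large in terms of $\delta$: Chen and Liu \cite{CL26} allow $q\ge(1+\delta)\Delta$ at girth at least five, and Yang \cite{Yan26} allows $q\ge(1+1/e+\delta)\Delta$ on all graphs. We include Theorem~\ref{thm:color} to show that the original application also has an elementary proof, for all $\Delta\ge3$.

\section{Technical Results and Proof Overview}\label{sec:results}

\subsection{Coupling Independence}

We work in the setting of \cite{CF25}. A \emph{pinning} with free set $\Lambda\subseteq V$ is any $\tau\in[q]^{V\setminus\Lambda}$, feasible or not. Let $\cX^\tau$ be the set of all extensions of $\tau$ to $V$. The distribution $\mu^\tau$ on $\cX^\tau$ is defined by keeping only those factors of \eqref{eq:gibbs} that involve a vertex of $\Lambda$. As in \cite{CF25}, its normalizing constant is assumed positive for every $\tau$. Conditioning $\mu^\tau$ on further spins $\sigma$ of positive probability gives $\mu^{\tau\wedge\sigma}$, where $\tau\wedge\sigma$ is the combined pinning.

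For weights $\rho:V\to\mathbb{N}_{>0}$, put $H_\rho(x,y)=\sum_{v:\,x_v\ne y_v}\rho(v)$. The Wasserstein distance $W_\rho(\nu,\nu')$ is the minimum of $\E[H_\rho(X,Y)]$ over couplings of $X\sim\nu$ and $Y\sim\nu'$.

\begin{definition}[Coupling Independence \cite{CZ23,CF25}]\label{def:CI}
Let $M\ge1$. We call $\mu$ \emph{$M$-coupling independent} if there are weights $\rho$ such that
\[
W_\rho(\mu^{\sigma},\mu^{\sigma'})\le M\rho(v)
\]
whenever $\sigma$ and $\sigma'$ pin the same set and differ only at $v$.
\end{definition}

\subsection{Compare Markov Chains via Coupling Independence}

Let $\Delta$ be the maximum degree of $G$, and $\Delta(\Lambda)$ that of the induced subgraph $G[\Lambda]$. The Glauber dynamics for $\mu^\tau$ still chooses its vertex from all of $V$, and does nothing if that vertex is pinned.

\begin{definition}[Relaxation Time with Pinning]
For $\Lambda\subseteq V$ and $\eta\in[0,1]$, set
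\[
T(\Lambda)=\max_{\tau\in[q]^{V\setminus\Lambda}}\Trel(\mu^\tau),
\qquad
\Tpin{\eta}(\mu)=\max_{\Lambda:\ \Delta(\Lambda)\le\eta\Delta}T(\Lambda).
\]
\end{definition}

\begin{theorem}[Relaxation Time Comparison]\label{thm:main}
Let $M\ge1$ and $0<\eta\le1$. If $\mu$ is an $M$-coupling independent Gibbs distribution on a graph of maximum degree $\Delta\ge64M^2/\eta$, then
\[
\Trel(\mu)\le2\eta^{-6M}\cdot\Tpin{\eta}(\mu).
\]
\end{theorem}

\begin{remark}[Comparison with the original statement]
Theorem 9 of \cite{CF25} assumes that $\eta\le\frac1{2\lceil M\rceil}$ and that $\Delta$ exceeds a threshold of order $\frac{M^2}{\eta^2}\log\frac M\eta$. Its comparison factor is $2^{O(M/\eta)}$. In that range $M/\eta\ge2$, and
\[
\frac{64M^2}{\eta}\le\frac{64M^2}{\eta^2}\log_2\frac M\eta,
\qquad
2\eta^{-6M}\le2^{7M/\eta}.
\]
So Theorem~\ref{thm:main} contains it, including hard constraints and arbitrary weights $\rho$.
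\end{remark}

\subsection{Proof Overview}

Pin each free vertex independently with probability $p=\frac1{4M}$. A typical degree drops by a factor $1-p$. The maximum degree usually does not, since a large graph will have some unlucky vertices. Chen and Feng meet the same obstacle when they draw a random partition, and they use the local lemma to find an outcome with no unlucky vertex.

We pin the unlucky vertices instead. The pinned set is then correlated, but this does no harm: path coupling follows one disagreeing vertex, and so it only sees the probability that this one vertex is pinned. It is therefore enough that each fixed vertex be unlucky with probability at most $p$, which Chebyshev's inequality provides.

Repeating this step $O(M\log\frac1\eta)$ times proves the theorem. The repetition takes the place of the product over levels in the local-to-global theorem. Each step compares Glauber dynamics directly with Glauber dynamics, so only a degree bound is carried from one step to the next.

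\section{Preliminaries}\label{sec:prelim}

\subsection{Markov Chain Background}

For $X\sim\nu$, a function $f:\Omega(\nu)\to\mathbb{R}$ and a set $S\subseteq V$, write
\[
\nu[\Var_S f]=\E\big[\Var[f(X)\mid X_{V\setminus S}]\big],
\qquad
\cE_\nu(f)=\frac1n\sum_{v\in V}\nu[\Var_{\{v\}} f].
\]
Here $\cE_\nu$ is the Dirichlet form of the Glauber dynamics. By the variational formula for $\lambda_2$, the relaxation time $\Trel(\nu)$ is the least $T\ge1$ such that
\begin{equation}\label{eq:poincare}
\Var_\nu f\le T\,\cE_\nu(f)\qquad\text{for all }f.
\end{equation}
It is infinite if there is no such $T$, and by convention it is $1$ for a point mass.

\subsection{Coupling and Path Coupling}

We need the standard fact that a contracting path coupling bounds the spectral gap \cite{BD97,Che98}; see also \cite[Theorem 13.1]{LP17}. We include a proof, which allows paths through infeasible configurations.

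\begin{lemma}\label{lem:contract}
Let $P$ be a Markov chain on $\cX^\tau$ that is reversible with respect to $\nu$, and let $\kappa<1$. Suppose $W_\rho(P(x,\cdot),P(y,\cdot))\le\kappa\rho(v)$ whenever $x,y\in\cX^\tau$ differ only at $v$. Then, for all $f$,
\[
(1-\kappa)\Var_\nu f\le\langle f,(I-P)f\rangle_\nu .
\]
\end{lemma}

\begin{proof}
Let $\Lip(g)$ be the Lipschitz constant of $g:\cX^\tau\to\mathbb{R}$ in the metric $H_\rho$. Since $\cX^\tau$ is a product set, it can be tested on pairs that differ at one vertex. Hence $\Lip(Pg)\le\kappa\Lip(g)$.

By reversibility, $P$ restricts to a self-adjoint chain on $\Omega(\nu)$. Let $g$ be a mean-zero eigenfunction there, with eigenvalue $\lambda$, and extend it by zero to $\cX^\tau$. Choose $x,y\in\Omega(\nu)$ with $g(x)\ne g(y)$. For every $t$,
\[
|\lambda|^t\,|g(x)-g(y)|=|P^tg(x)-P^tg(y)|\le\kappa^t\,\Lip(g)\,H_\rho(x,y).
\]
Letting $t\to\infty$ gives $|\lambda|\le\kappa$, and the claim follows.
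\end{proof}

\section{Proof of Relaxation Time Comparison Result}\label{sec:proof}

The theorem follows from one lemma about spin systems and one about graphs.

\begin{lemma}[Random Pinning]\label{lem:pin}
Let $\mu$ be $M$-coupling independent and let $\Lambda\subseteq V$. If $R$ is a random subset of $\Lambda$ with $\Pr[v\in R]\le\frac1{2M}$ for every $v$, then
\[
T(\Lambda)\le2\,\E_R\big[T(\Lambda\setminus R)\big].
\]
\end{lemma}

\begin{lemma}[Degree Reduction]\label{lem:thin}
Let $M\ge1$ and $d\ge64M^2$ be real numbers, and suppose $\Delta(\Lambda)\le d$. There is a random subset $R$ of $\Lambda$ with $\Pr[v\in R]\le\frac1{2M}$ for every $v$, such that every outcome satisfies
\[
\Delta(\Lambda\setminus R)\le\Big(1-\frac1{8M}\Big)d.
\]
\end{lemma}

We prove them in Sections~\ref{sec:pin} and~\ref{sec:thin}, after deducing the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta_i=(1-\frac1{8M})^i$. Whenever $\eta_i>\eta$, we have $\eta_i\Delta\ge64M^2$, and the two lemmas with $d=\eta_i\Delta$ give
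\[
\Tpin{\eta_i}(\mu)\le2\,\Tpin{\eta_{i+1}}(\mu).
\]
The least $t$ with $\eta_t\le\eta$ is at most $1+8M\ln\frac1\eta$. Since $8\ln2<6$,
\[
\Trel(\mu)\le\Tpin{1}(\mu)\le2^t\,\Tpin{\eta_t}(\mu)\le2\eta^{-6M}\,\Tpin{\eta}(\mu).\qedhere
\]
\end{proof}

\subsection{Pin a Random Set via Coupling Independence (Proof of Lemma~\ref{lem:pin})}\label{sec:pin}

We may assume that the right-hand side is finite. Fix $\tau\in[q]^{V\setminus\Lambda}$ and let $\nu=\mu^\tau$. Consider the chain on $\cX^\tau$ that draws $R$, keeps the spins on $R$ and redraws the rest of $\Lambda$:
\[
P(x,\cdot)=\E_R\big[\mu^{\tau\wedge x_R}\big].
\]
It never leaves $\Omega(\nu)$, where it acts as the average over $R$ of the orthogonal projections $f\mapsto\E_\nu[f\mid X_R]$. So $P$ is reversible, and $\langle f,(I-P)f\rangle_\nu=\E_R\,\nu[\Var_{\Lambda\setminus R}f]$.

Let $x,y\in\cX^\tau$ differ only at $v$. The pinnings $\tau\wedge x_R$ and $\tau\wedge y_R$ are equal if $v\notin R$, and otherwise differ only at $v$. Using the same $R$ for both, Definition~\ref{def:CI} gives
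\[
W_\rho\big(P(x,\cdot),P(y,\cdot)\big)\le\Pr[v\in R]\cdot M\rho(v)\le\tfrac12\rho(v).
\]
By Lemma~\ref{lem:contract},
\begin{equation}\label{eq:half}
\Var_\nu f\le2\,\E_R\,\nu[\Var_{\Lambda\setminus R}f].
\end{equation}

For a fixed $S\subseteq\Lambda$, apply \eqref{eq:poincare} to the conditional distribution of $X\sim\nu$ given $X_{V\setminus S}$, and average over $X_{V\setminus S}$. This gives
\begin{equation}\label{eq:block}
\nu[\Var_S f]\le\frac{T(S)}n\sum_{v\in S}\nu[\Var_{\{v\}}f]\le T(S)\,\cE_\nu(f).
\end{equation}
Taking $S=\Lambda\setminus R$ and substituting into \eqref{eq:half}, we get $\Var_\nu f\le2\,\E_R[T(\Lambda\setminus R)]\,\cE_\nu(f)$. Since $f$ and $\tau$ were arbitrary, the lemma follows.\qed

\subsection{Reduce the Degree via Alteration (Proof of Lemma~\ref{lem:thin})}\label{sec:thin}

Let $p=\frac1{4M}$, so that $d\ge4/p^2$. Mark each vertex of $\Lambda$ independently with probability $p$, and let $Z_v$ count the unmarked neighbors of $v$ in $\Lambda$. Define
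\[
R=\big\{v\in\Lambda:\ v\text{ is marked, or }Z_v>(1-p/2)d\big\}.
\]
All vertices of $\Lambda\setminus R$ are unmarked. Hence each $v\in\Lambda\setminus R$ has at most $Z_v\le(1-\frac1{8M})d$ neighbors in $\Lambda\setminus R$.

The variable $Z_v$ is binomial, with mean at most $(1-p)d$ and variance at most $pd$. By Chebyshev's inequality,
\[
\Pr[v\in R]\le p+\frac{pd}{(pd/2)^2}=p+\frac4{pd}\le2p=\frac1{2M}.
\]
This proves the lemma and completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}
The Chernoff bound for the lower tail of the number of marked neighbors replaces $\frac4{pd}$ by $e^{-pd/8}$. Thus Lemma~\ref{lem:thin} holds for $d\ge32M\ln(4M)$, and Theorem~\ref{thm:main} holds for $\Delta\ge32M\ln(4M)/\eta$.
\end{remark}

\section{List Coloring}\label{sec:color}

We now prove Theorem~\ref{thm:color}. Put $\alpha=\alpha^\star+\delta$ and $s=(\alpha-1)\Delta$, so that $s>\frac34\Delta>2$. Whatever colors its neighbors have, a vertex has at least $s$ available colors. We use the weights $\rho\equiv1$ and write $W$ for $W_\rho$.

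\begin{lemma}\label{lem:colorCI}
Under the hypotheses of Theorem~\ref{thm:color}, $\mu$ is $M$-coupling independent with $M=1+3/\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Let $\Delta(\Lambda)\le\Delta/2$ and $\tau\in[q]^{V\setminus\Lambda}$. The Glauber dynamics for $\mu^\tau$ extends to all of $\cX^\tau$: a chosen free vertex takes a uniformly random available color. We use Jerrum's coupling \cite{Jer95} for two configurations that differ only at $v$. Updating $v$ removes the disagreement. At a free neighbor of $v$, the two sets of available colors have size at least $s$, and each has at most one color that the other lacks. So updating that neighbor creates a disagreement with probability at most $1/s$. The expected distance after one step is at most
\[
1-\frac1n+\frac{\Delta}{2sn}\le1-\frac1{3n}.
\]
By Lemma~\ref{lem:contract}, $\Tpin{1/2}(\mu)\le3n$.

If $\Delta\ge128M^2$, Theorem~\ref{thm:main} with $\eta=\frac12$ gives $\Trel(\mu)\le6\cdot2^{6M}n=384\cdot2^{18/\delta}n$. The case $\Delta<128M^2$ is treated in Appendix~\ref{app:bd}.
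\end{proof}

It remains to prove Lemma~\ref{lem:colorCI}. Up to its constant the lemma is known \cite{FGYZ21,CF25}, and so is the method. We use the recursive coupling of Goldberg, Martin and Paterson \cite{GMP05}, with a marginal bound of the kind found in \cite{GMP05,GKM15,FGYZ21}.

A \emph{boundary condition} $B$ for $\Lambda$ assigns a color to each edge with exactly one endpoint in $\Lambda$. Let $\nu_\Lambda^B$ be uniform on the proper list colorings of $G[\Lambda]$ in which no vertex has the color of an incident boundary edge.

\begin{lemma}\label{lem:marginal}
Let $X\sim\nu_\Lambda^B$, and let $u\in\Lambda$ have $d\le\Delta-1$ neighbors in $\Lambda$. For every color $c$, we have $\Pr[X_u=c]\le1/s$ and $d\cdot\Pr[X_u=c]\le\alpha^\star/\alpha$.
\end{lemma}

\begin{proof}
The first bound follows by conditioning on all other vertices. For the second, condition on all vertices except $u$ and its neighbors $w_1,\dots,w_d$ in $\Lambda$. Then $u$ is left with a list $L'$ of size $\ell\ge d+s$, and each $w_i$ with a list $L'_i$ of size $m_i\ge s+1$. The $w_i$ are pairwise non-adjacent, so $u$ takes the color $c\in L'$ with probability proportional to
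\[
z_c=\prod_{i:\,c\in L'_i}\Big(1-\frac1{m_i}\Big)\le1.
\]
For $m>1$ we have $-m\ln(1-\frac1m)=\sum_{j\ge0}\frac{m^{-j}}{j+1}\le1+\frac1{2(m-1)}$. By the AM--GM inequality,
\[
\sum_{c\in L'}z_c\ge\ell\prod_{i=1}^d\Big(1-\frac1{m_i}\Big)^{m_i/\ell}\ge\ell\exp\Big(-\frac d\ell\Big(1+\frac1{2s}\Big)\Big).
\]
Put $\varepsilon=\frac{\alpha-1}{\alpha\Delta}$. Then $\frac d\ell\le\frac{\Delta-1}{\alpha\Delta-1}\le\frac{1-\varepsilon}{\alpha}$. Also $\varepsilon\ge\frac1{2\alpha s}$, because $2(\alpha-1)^2\ge1$. So $d$ times the conditional probability of any color is at most
\[
\frac d\ell\exp\Big(\frac d\ell\Big(1+\frac1{2s}\Big)\Big)
\le\frac1\alpha\exp\Big(-\varepsilon+\frac1\alpha+\frac1{2\alpha s}\Big)
\le\frac{e^{1/\alpha}}\alpha\le\frac{\alpha^\star}\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:colorCI}]
Let $K=\frac{\alpha}{\delta s}$. We show by induction on $|\Lambda|$ that $W(\nu_\Lambda^B,\nu_\Lambda^{B'})\le K$ whenever $B$ and $B'$ differ on a single edge $e$. For $\Lambda=\emptyset$ there is nothing to prove.

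Let $u$ be the endpoint of $e$ in $\Lambda$. It has $d\le\Delta-1$ neighbors in $\Lambda$. Let $N_c$ count the colorings that give $u$ the color $c$ and obey every constraint except that of $e$. Write $a=B(e)$ and $a'=B'(e)$, and assume by symmetry that $N_a\ge N_{a'}$. The two marginals at $u$ are proportional to $N_c\mathbf{1}[c\ne a]$ and $N_c\mathbf{1}[c\ne a']$. The first is at least the second at every $c\ne a$, so their total variation distance is $\theta=\nu_\Lambda^{B'}(X_u=a)$.

Couple the two colors of $u$ optimally. They induce two boundary conditions for $\Lambda\setminus\{u\}$, which coincide if the colors agree and differ on $d$ edges otherwise. By induction, the triangle inequality and Lemma~\ref{lem:marginal},
\[
W(\nu_\Lambda^B,\nu_\Lambda^{B'})\le\theta(1+dK)\le\frac1s+\frac{\alpha^\star}{\alpha}K=K.
\]

Changing a pinning at one vertex changes at most $\Delta$ boundary edges. Counting that vertex too, the two pinned distributions are at distance at most $1+\Delta K=1+\frac{\alpha}{\delta(\alpha-1)}\le1+\frac3\delta$.
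\end{proof}

\appendix

\section{List Coloring: Bounded Degree Case}\label{app:bd}

We finish the proof of Theorem~\ref{thm:color} when $\Delta<128M^2$, where $M=1+3/\delta$. Chen and Feng appeal to \cite{CLV21} in this case. Lemma~\ref{lem:pin} gives a direct argument whose constant does not depend on the list sizes.

\paragraph{Reduce to small components.}
Let $m=\lceil2M\rceil$ and $k=\Delta^{m+1}$. A ball of radius $m$ has at most $k$ vertices. We can therefore split $V$ greedily into $k$ classes, some possibly empty, so that distinct vertices within distance $m$ lie in different classes.

If $\Lambda$ is a union of more than $m$ classes, Lemma~\ref{lem:pin} applies with $R$ a uniformly random one of them. Removing one class at a time, we find a union $\Lambda$ of $m$ classes with $T(V)\le2^kT(\Lambda)$. A connected set of $m+1$ vertices meets $m+1$ classes, so every component of $G[\Lambda]$ has at most $m$ vertices.

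Any pinned distribution on $\Lambda$ is a product over these components. For its Glauber dynamics $P$, the operator $I-P$ is the sum of the corresponding operators on the factors, so its gap is the smallest of their gaps. Hence
\[
T(V)\le2^k\max_{|U|\le m}T(U).
\]

\paragraph{Bound a small component.}
We use a standard two-block argument. Fix $v\in U$ and $\tau\in[q]^{V\setminus U}$, and let $\nu=\mu^\tau$. On the mean-zero functions in $L^2(\nu)$, consider the orthogonal projections
\[
\Pi_1f=\E_\nu[f\mid X_v],\qquad\Pi_2f=\E_\nu[f\mid X_{V\setminus\{v\}}].
\]
On functions of $X_v$, the operator $\Pi_1\Pi_2\Pi_1$ is the chain that redraws $U\setminus\{v\}$ and then redraws $v$.

Let $L'$ be $L_v$ without the colors of the pinned neighbors of $v$, and let $c\in L'$. Given all other colors, a free neighbor of $v$ avoids $c$ with probability at least $1-1/s\ge\frac12$. So from any state the chain moves to $c$ with probability at least $2^{-\Delta}/|L'|$. Two copies of the chain can thus be made to meet in one step with probability at least $2^{-\Delta}$, which gives
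\[
\|\Pi_1\Pi_2\|^2=\|\Pi_1\Pi_2\Pi_1\|\le1-2^{-\Delta}.
\]
Consequently, for mean-zero $f$,
\[
2^{-\Delta-1}\|f\|\le\|f-\Pi_1\Pi_2f\|\le\|f-\Pi_1f\|+\|f-\Pi_2f\|.
\]
By \eqref{eq:block}, $\|f-\Pi_1f\|^2\le T(U\setminus\{v\})\,\cE_\nu(f)$. By the definition of $\cE_\nu$, $\|f-\Pi_2f\|^2\le n\,\cE_\nu(f)$. Therefore
\[
T(U)\le4^{\Delta+2}\max\{T(U\setminus\{v\}),\,n\}.
\]
Since $T(\emptyset)=1$, induction gives $T(U)\le4^{(\Delta+2)|U|}n$. We conclude that
\[
\Trel(\mu)=T(V)\le2^k\,4^{(\Delta+2)m}\,n,
\]
which is $O_\delta(n)$ because $\Delta$, $m$ and $k$ are bounded in terms of $\delta$.\qed

\end{document}
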